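\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\la{\langle}
\def\ra{\rangle}
\def\ot{\otimes}
\def\sL{\mathsf L}
\def\sM{\mathsf M}
\def\fsl{\mathfrak{sl}}
\def\fgl{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The colored HOMFLY polynomial is $q$-holonomic: a short proof]{A short
proof that the colored HOMFLY polynomial is $q$-holonomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the HOMFLY polynomial of a link colored by rows,
or by columns, is a $q$-holonomic function of their lengths. For the closure
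of a braid with $m$ strands, we write the invariant as a weighted trace built
from the $R$-matrix of $\fgl_m$. The variable $a$ enters only through the
weight, which is an $m\times m$ determinant of values of the unknot. The
matrix of a crossing is read off from the $q$-multinomial theorem. No webs
and no evaluation algorithm are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{From the colored Jones to the colored HOMFLY polynomial}
\label{sub.history}

Garoufalidis and L\^e \cite{GL} proved that the colored Jones function of a
link is $q$-holonomic by writing it as a state sum of entries of $R$-matrices.
For $\fsl_N$, the number of summation variables grows with $N$, so their
argument does not directly give a recursion in which $a=q^N$ is an
independent variable.

The existence of such recursions, for links colored by symmetric or by
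exterior powers, is the main theorem of Garoufalidis's paper \cite{Ga}. The
argument there rests on a $q$-holonomic algorithm for simplifying MOY graphs,
which according to \cite[Sec.1.5]{GLL} was not available. Wedrich \cite{We}
treated 2-bridge links, and Garoufalidis, Lauda and L\^e \cite{GLL} gave a
complete proof for all links. They pass from links to webs and ladders, use
the quantum skew Howe duality of \cite{CKM} and Lusztig's braid operators to
obtain words in $U_q(\fgl_{2m})$, and show that a Poincar\'e--Birkhoff--Witt
sorting of these words preserves $q$-holonomicity.

The aim of this paper is to give a proof which has none of these steps. We
show that for a braid with $m$ strands, the state sum for the single value
$N=m$ already computes the two-variable invariant, once the weight that closes
the braid is replaced by a determinant. Like the earlier arguments, ours uses
the closure properties of $q$-holonomic functions. Beyond these and textbook
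identities, it needs two classical trace formulas for the Hecke algebra,
\eqref{eq.turaev} and \eqref{eq.frob} below, neither of which involves colors
or recursions.

\subsection{Character expansions in topology and in physics}
\label{sub.characters}

The ideas that we combine come from several sources. The expansion of the
HOMFLY polynomial of a closed braid in Hecke algebra characters is due to
Ocneanu and Jones \cite{Jo}. Its colored form was studied by Lin--Zheng
\cite{LZ} and by Mironov--Morozov--Morozov \cite{MMM}. In \cite{IMMM} it is
stressed that the rank of the quantum group needed to compute the coefficients
is governed by the number of strands, and not by $N$. We use this observation,
but we never compute the coefficients: traces on weight spaces are enough.

In fixed rank we follow the strategy of \cite{GL}; see also \cite[Lem.3.4]{BG}
for the language of $q$-holonomic matrices. Explicit $R$-matrices for
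symmetric powers are known in the theory of integrable models \cite{BM,KMMO}.
We derive the little that we need of them from scratch.

\subsection{The colored HOMFLY polynomial of a closed braid}
\label{sub.homfly}

We use the normalization of \cite{Ga}. The invariant
$X_L\in\BQ(q)[a^{\pm1}]$ of framed oriented links satisfies
$X_{L_+}-X_{L_-}=(q-q^{-1})X_{L_0}$, a positive curl multiplies it by $a$, and
its value on the unknot is $(a-a^{-1})/(q-q^{-1})$. The empty link has value 1.

The {\em Hecke algebra} $H_d$ is the group algebra of the braid group $B_d$
over $\BQ(q)$, modulo $\sigma_i-\sigma_i^{-1}=q-q^{-1}$. Closing braids with
the blackboard framing defines a linear map $X:H_d\to\BQ(q)[a^{\pm1}]$. Let
$e_n\in H_n$ be the {\em symmetrizer}, the unique nonzero idempotent with
$\sigma_ie_n=e_n\sigma_i=qe_n$ for all $i$. To color a component by the row
$(n)$, where $n\in\BN=\{0,1,\dots\}$, one replaces it by $n$ parallel copies
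and inserts $e_n$. For the column $(1^n)$ one inserts the idempotent with
eigenvalue $-q^{-1}$ instead \cite{AM}. The substitution $q\mapsto-q^{-1}$
fixes the skein relations and exchanges the two idempotents. This gives the
well-known symmetry
\begin{equation}
\label{eq.transpose}
X_{L,(1^{n_1}),\dots,(1^{n_r})}(a,q)=X_{L,(n_1),\dots,(n_r)}(a,-q^{-1}).
\end{equation}

Every framed oriented link $L$ is the closure of a braid $b\in B_m$ for some
$m$: apply Alexander's theorem, and correct the framing of each component by
Markov stabilizations. Fix such a $b$, and a word for it. Given colors
$n_1,\dots,n_r$, put $\nu_s=n_i$ if the $s$-th strand of $b$ lies on the
$i$-th component, and put $d=\nu_1+\dots+\nu_m$. Let $b_\nu\in B_d$ be the
cable of $b$ with $\nu_s$ copies of the $s$-th strand, and let
$e_\nu=e_{\nu_1}\ot\dots\ot e_{\nu_m}\in H_d$. An idempotent can be duplicated
and slid along its cable, so
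\begin{equation}
\label{eq.cable}
X_{L,(n_1),\dots,(n_r)}=X(b_\nu e_\nu).
\end{equation}

\subsection{Recursions and $q$-holonomic functions}
\label{sub.qholo}

On functions $f:\BZ^r\to\BQ(a,q)$, let $\sL_i$ be the shift
$n_i\mapsto n_i+1$ and let $\sM_i$ be multiplication by $q^{n_i}$. The function
$f$ is {\em $q$-holonomic} if the $\BQ(a,q)$-span of
\begin{equation}
\label{eq.span}
\{\sM^\alpha\sL^\beta f \mid \alpha,\beta\in\{0,\dots,k\}^r\}
\end{equation}
has dimension $O(k^r)$. This notion is due to Zeilberger and Sabbah; see
\cite[Sec.3]{GL2}, with ground field $\BQ(a)$. For $r=1$ it says that $f$
satisfies a nonzero linear recursion with coefficients in $\BZ[a,q,q^n]$. We
always extend functions on $\BN^r$ by zero. If the extension is $q$-holonomic,
so is the original function \cite[Prop.5.4]{GL2}.

The following operations preserve $q$-holonomicity:
\begin{itemize}
\item[(H1)] sums, products, and composition with affine maps $\BZ^s\to\BZ^r$;
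\item[(H2)] summation over some of the variables, provided that the sum has
finitely many nonzero terms for each value of the other variables;
\item[(H3)] the substitutions $\tau:q\mapsto\pm q^{-1}$.
\end{itemize}
(H1) and (H2) are \cite[Thms.5.2, 5.3]{GL2}. For (H3), put
$\alpha_i'=k-\alpha_i$ and note that
$$
\sM^\alpha\sL^\beta(\tau f)=(\pm1)^{\alpha'\cdot n}\,q^{k(n_1+\dots+n_r)}\,
\tau(\sM^{\alpha'}\sL^\beta f).
$$
There are at most $2^r$ functions $n\mapsto(\pm1)^{\alpha'\cdot n}$, so passing
from $f$ to $\tau f$ multiplies the dimension of the span of \eqref{eq.span} by
at most $2^r$.

Our {\em basic functions} are $q^{jk}$ on $\BZ^2$, and the extensions by zero
of the five sequences
$$
1,\qquad \delta_{k,0},\qquad P_k=\prod_{i=1}^k(q^{2i}-1),\qquad \frac1{P_k},
\qquad u_k=\prod_{i=1}^k\frac{aq^{i-1}-a^{-1}q^{1-i}}{q^i-q^{-i}}
\qquad(k\in\BN).
$$
In particular, $1/P_k$ and $u_k$ mean $0$ when $k<0$. The basic functions are
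$q$-holonomic: the five sequences satisfy recursions of order at most one
\cite[Sec.2]{GL2}, and $f(j,k)=q^{jk}$ satisfies $\sL_1f=\sM_2f$ and
$\sL_2f=\sM_1f$.

\subsection{The result}
\label{sub.results}

\begin{theorem}[\cite{Ga,GLL}]
\label{thm.1}
For every framed oriented link $L$ with $r$ ordered components, both
$X_{L,(n_1),\dots,(n_r)}(a,q)$ and $X_{L,(1^{n_1}),\dots,(1^{n_r})}(a,q)$ are
$q$-holonomic functions of $(n_1,\dots,n_r)\in\BN^r$.
\end{theorem}

\begin{remark}
\label{rem.rows}
By \eqref{eq.transpose} and (H3), we need only treat the case of rows.
\end{remark}

\begin{remark}
\label{rem.super}
For a knot $K$, the theorem gives a nonzero element of
$\BZ[a,q,\sM]\la\sL\ra$ that annihilates the sequence $X_{K,(n)}$. This is what
is needed to define the $(a,q)$ super-polynomial of \cite{Ga}.
\end{remark}

\begin{remark}
\label{rem.bounded}
The theorem of \cite{GLL} allows partitions with at most $\ell$ rows (or
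columns), for a fixed $\ell$. This is a formal consequence of
Theorem \ref{thm.1}. Multiplying colors corresponds to taking parallels
\cite[Sec.2.3]{GLL}. So the Jacobi--Trudi formula writes the invariant as a
signed sum of $(\ell!)^r$ row-colored invariants of the $\ell$-parallel of $L$,
whose colors are affine functions of the parts, and (H1) applies.
\end{remark}

\section{Braids, traces and $q$-commuting variables}
\label{sec.proof}

\subsection{The $R$-matrix}
\label{sub.R}

Let $V_N$ be the $\BQ(q)$-vector space with basis $x_1,\dots,x_N$. The algebra
$H_d$ acts on $V_N^{\ot d}$, each generator acting on two adjacent factors by
Jimbo's $R$-matrix \cite{Ji}
\begin{equation}
\label{eq.R}
R(x_i\ot x_j)=
\begin{cases}
x_j\ot x_i & \text{if } i<j,\\
q\,x_i\ot x_i & \text{if } i=j,\\
x_j\ot x_i+(q-q^{-1})\,x_i\ot x_j & \text{if } i>j.
\end{cases}
\end{equation}
For $y\in H_d$, consider the polynomial
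$$
F_N(y)=\tr\big(y\circ\diag(z_1,\dots,z_N)^{\ot d}\big)
\in\BQ(q)[z_1,\dots,z_N].
$$
We quote two facts, valid for all $N\geq1$ and all $y\in H_d$:
\begin{align}
\label{eq.turaev}
X(y)|_{a=q^N}&=F_N(y)|_{z_i=q^{N+1-2i}},\\
\label{eq.frob}
F_N(y)&=\sum_{\lambda\vdash d}\chi_\lambda(y)\,s_\lambda(z_1,\dots,z_N).
\end{align}
The first is Turaev's state model \cite{Tu}. (To match the conventions, note
that these values of $z_i$ satisfy $qz_i+(q-q^{-1})\sum_{j<i}z_j=q^N$, which
says that a positive curl has value $q^N$.) The second is the Frobenius
formula, that is, Schur--Weyl duality in terms of characters \cite{Ji,Ra}.
Here $s_\lambda$ is the Schur polynomial, and the $\chi_\lambda$ are the
irreducible characters of $H_d$, which do not depend on $N$. For the standard
identities of Schur polynomials used below, see \cite[I.3, I.5]{Mac}.

Let $S_N$ be the quotient of the tensor algebra of $V_N$ by the ideal generated
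by the image of $R-q$. It is the algebra with relations
$$
x_jx_i=q\,x_ix_j\qquad(i<j),
$$
and it has the basis $x^\alpha=x_1^{\alpha_1}\cdots x_N^{\alpha_N}$,
$\alpha\in\BN^N$. Write $|\alpha|=\sum_i\alpha_i$. The projection $\pi$ of
$V_N^{\ot n}$ onto the degree $n$ part $S_N^n$ satisfies
\begin{equation}
\label{eq.pi}
e_n(\ker\pi)=0,\qquad \pi e_n=\pi.
\end{equation}
Indeed, $\ker\pi$ is the sum of the images of the $\sigma_i-q$, and
$e_n(\sigma_i-q)=0$. Moreover $\pi\sigma_i=q\pi$, and the character
$\sigma_i\mapsto q$ of $H_n$ takes the value 1 on $e_n$.

\subsection{A state sum in fixed rank}
\label{sub.statesum}

Recall that $m$ is the number of strands of $b$. For $\mu\in\BZ^m$, put
$$
w(\mu)=\det\big(u_{\mu_i+i-j}\big)_{1\leq i,j\leq m}.
$$
The next lemma recovers the variable $a$ from the single rank $N=m$.

\begin{lemma}
\label{lem.weight}
If $y\in H_d\,e_\nu$, then $X(y)$ is obtained from $F_m(y)$ by replacing each
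monomial $z^\mu$ by $w(\mu)$.
\end{lemma}

\begin{proof}
By \eqref{eq.pi}, $F_N(e_\nu)$ is the product $h_{\nu_1}\cdots h_{\nu_m}$ of
complete symmetric polynomials. By Pieri's rule, this product involves only
the $s_\lambda$ with at most $m$ rows. Taking $N\geq d$ in \eqref{eq.frob}, we
get $\chi_\lambda(e_\nu)=0$ whenever $\lambda$ has more than $m$ rows. An
idempotent matrix of trace zero vanishes, so $\chi_\lambda(y)=0$ for these
$\lambda$. We omit them from now on.

Let $\phi$ be the linear map on Laurent polynomials in $z_1,\dots,z_m$ given by
$\phi(z^\mu)=u_{\mu_1}\cdots u_{\mu_m}$, and let $\Delta=\det(z_i^{i-j})$.
Then $\phi(z^\mu\Delta)=w(\mu)$, so we must show that
$X(y)=\phi(F_m(y)\Delta)$. The definition of $s_\lambda$ as a quotient of
alternants reads
$s_\lambda(z_1,\dots,z_m)\,\Delta=\det(z_i^{\lambda_j+i-j})$. Hence
\eqref{eq.frob} gives
$$
\phi(F_m(y)\Delta)=\sum_\lambda\chi_\lambda(y)\,
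\det\big(u_{\lambda_j+i-j}\big)_{1\leq i,j\leq m}.
$$
Now set $a=q^N$, for any $N\geq1$. By the $q$-binomial theorem, $u_k$ becomes
$h_k(q^{N-1},q^{N-3},\dots,q^{1-N})$. By the Jacobi--Trudi formula, the
determinant becomes $s_\lambda(q^{N-1},q^{N-3},\dots,q^{1-N})$. By
\eqref{eq.frob} and \eqref{eq.turaev}, the sum becomes $X(y)|_{a=q^N}$. Two
Laurent polynomials in $a$ that agree at infinitely many points are equal.
\end{proof}

From now on, $V=V_m$ and $S=S_m$. Let
$$
c^\pm:V^{\ot k}\ot V^{\ot l}\to V^{\ot l}\ot V^{\ot k}
$$
be the action of a cabled positive or negative crossing. It moves the first
$k$ factors past the last $l$, applying $R^{\pm1}$ at each of the $kl$
elementary crossings. A generator $\sigma_i$ inside either cable slides through
the cabled crossing, so these maps descend to operators $c^\pm$ on $S\ot S$.
Replace each letter $\sigma_s^{\pm1}$ of $b$ by $c^\pm$ acting on the factors
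$s$ and $s+1$ of $S^{\ot m}$, and call the product $\rho(b)$.

The space $S^{\ot p}$ has the basis $x^A=x^{A_1}\ot\dots\ot x^{A_p}$, where
$A_s\in\BN^m$. For an operator $T$, we write $\la A'|T|A\ra$ for the
coefficient of $x^{A'}$ in $Tx^A$. By \eqref{eq.pi}, $b_\nu e_\nu$ kills the
kernel of $V^{\ot d}\to S^{\nu_1}\ot\dots\ot S^{\nu_m}$ and induces $\rho(b)$
on the quotient. So the trace $F_m(b_\nu e_\nu)$ can be computed on the
quotient, and \eqref{eq.cable} and Lemma \ref{lem.weight} give the state sum
\begin{equation}
\label{eq.statesum}
X_{L,(n_1),\dots,(n_r)}(a,q)=
\sum_{\substack{A_1,\dots,A_m\in\BN^m\\ |A_s|=\nu_s}}
\la A|\rho(b)|A\ra\;w(A_1+\dots+A_m).
\end{equation}

Call an operator on $S^{\ot p}$, or a family of operators $T_k$ indexed by
$k\in\BN^t$, {\em $q$-holonomic} if $\la A'|T_k|A\ra$ is a $q$-holonomic
function of $(k,A,A')$. The identity is $q$-holonomic, and by (H1) so is a
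tensor product of $q$-holonomic families. By (H1) and (H2), so is a composition
of $q$-holonomic families; the sum that defines the matrix product is finite,
because each $T_kx^A$ is a finite combination of basis vectors.

In \eqref{eq.statesum}, the weight $w$ and the constraints
$\delta_{|A_s|-\nu_s,0}$ are built from basic functions by (H1). There are
$m^2$ summation variables, whatever the colors, and the sum is finite for each
$(n_1,\dots,n_r)$. Hence \eqref{eq.statesum} is $q$-holonomic if $\rho(b)$ is.
In view of Remark \ref{rem.rows}, Theorem \ref{thm.1} is reduced to the
following statement about one crossing.

\begin{theorem}
\label{thm.2}
The operators $c^+$ and $c^-$ on $S\ot S$ are $q$-holonomic.
\end{theorem}

\subsection{The matrix of a crossing}
\label{sub.crossing}

We first move a single letter across a monomial. Let
$\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\BZ^m$, and define
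operators on $S$ by
$$
E_{ii}x^\beta=q^{\beta_i}x^\beta,\qquad
E_{ij}x^\beta=q^{\beta_{j+1}+\dots+\beta_{i-1}-1}\,(q^{2\beta_j}-1)\,
x^{\beta+\epsilon_i-\epsilon_j}\quad(j<i).
$$
The last expression is zero when $\beta_j=0$.

\begin{lemma}
\label{lem.letter}
{\rm(a)} For $f\in S$ we have $c^+(x_i\ot f)=\sum_{j\leq i}E_{ij}f\ot x_j$.
\newline
{\rm(b)} For $j<k\leq i$ we have $E_{ik}E_{ij}=q\,E_{ij}E_{ik}$.
\end{lemma}

\begin{proof}
(a) Lift $f=x^\beta$ to the weakly increasing word in the tensor algebra, and
move $x_i$ through it from left to right using \eqref{eq.R}. If the term with
coefficient $q-q^{-1}$ is never chosen, we get $q^{\beta_i}x^\beta\ot x_i$.

Otherwise, that term is first chosen at a letter $x_j$ with $j<i$, which is
followed by $s$ further copies of $x_j$, where $0\leq s<\beta_j$. Then $x_i$
stays in that place and $x_j$ moves on. It meets no smaller letter, so it
reaches the right end with a factor $q^s$. Reordering the word left behind, by
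the relations of $S$, gives
$q^{s+\beta_{j+1}+\dots+\beta_{i-1}}x^{\beta+\epsilon_i-\epsilon_j}$. Finally,
$(q-q^{-1})\sum_{s=0}^{\beta_j-1}q^{2s}=q^{-1}(q^{2\beta_j}-1)$.

(b) Suppose $k<i$. Applying $E_{ij}$ first does not change the coefficient of
$E_{ik}$. Applying $E_{ik}$ first lowers $\beta_k$ by one, which divides the
coefficient of $E_{ij}$ by $q$. For $k=i$, use that $E_{ij}$ raises $\beta_i$
by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Define operators on $S\ot S$ by
$$
D_{ij}(f\ot g)=E_{ij}f\ot x_jg,\qquad D_i=D_{i1}+\dots+D_{ii}.
$$
To move a product $x_ig$ across $f$, we move $g$ first and $x_i$ afterwards. So
Lemma \ref{lem.letter}(a) gives $c^+(x_ig\ot f)=D_i\,c^+(g\ot f)$. Since
$c^+(1\ot f)=f\ot1$, we get
\begin{equation}
\label{eq.cplus}
c^+(x^\alpha\ot x^\beta)=D_1^{\alpha_1}\cdots D_m^{\alpha_m}(x^\beta\ot1).
\end{equation}
By Lemma \ref{lem.letter}(b) and the relations of $S$, we have
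$D_{ik}D_{ij}=q^2D_{ij}D_{ik}$ for $j<k\leq i$. The $q$-multinomial theorem
therefore gives
\begin{equation}
\label{eq.multinomial}
D_i^n=\sum_{k_1+\dots+k_i=n}\frac{P_n}{P_{k_1}\cdots P_{k_i}}\,
D_{i1}^{k_1}\cdots D_{ii}^{k_i}.
\end{equation}
The powers $D_{ij}^k=E_{ij}^k\ot x_j^k$ are explicit:
\begin{gather*}
E_{ii}^kx^\beta=q^{k\beta_i}x^\beta,\qquad\qquad
x_j^kx^\gamma=q^{k(\gamma_1+\dots+\gamma_{j-1})}x^{\gamma+k\epsilon_j},\\
E_{ij}^kx^\beta=q^{k(\beta_{j+1}+\dots+\beta_{i-1}-1)}\,
\frac{P_{\beta_j}}{P_{\beta_j-k}}\,x^{\beta+k\epsilon_i-k\epsilon_j}
\qquad(j<i).
\end{gather*}
Their matrix entries are products of basic functions of affine forms, so the
family $(D_{ij}^k)_{k\in\BN}$ is $q$-holonomic. By \eqref{eq.multinomial},
(H1) and (H2), so is $(D_i^n)_{n\in\BN}$. By \eqref{eq.cplus}, so is $c^+$.

For $c^-$, let $\theta$ be the ring automorphism of the tensor algebra of $V$
given by $q\mapsto q^{-1}$ and $x_i\mapsto x_{m+1-i}$. From \eqref{eq.R} we see
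that $\theta R\theta=R-(q-q^{-1})=R^{-1}$. Moreover, $\theta$ preserves the
relations of $S$. Hence $c^-=(\theta\ot\theta)\,c^+(\theta\ot\theta)$ on
$S\ot S$, where
$$
\theta(x^\alpha)=q^{\sum_{i<j}\alpha_i\alpha_j}\,x^{(\alpha_m,\dots,\alpha_1)}.
$$
So the matrix of $c^-$ is obtained from that of $c^+$ by permuting the
variables, inverting $q$, and multiplying by $q$ raised to an integral
quadratic form. It is $q$-holonomic by (H1) and (H3).
\end{proof}

This completes the proof of Theorem \ref{thm.1}.

\section{Computations}
\label{sec.compute}

Equations \eqref{eq.statesum}--\eqref{eq.multinomial} turn a braid word into an
explicit terminating multisum. We illustrate them for $m=2$, as a check on the
conventions. In this case
$w(\mu)=u_{\mu_1}u_{\mu_2}-u_{\mu_1-1}u_{\mu_2+1}$, and
$c^+(x^\alpha\ot x^\beta)$ equals
$$
\sum_k q^{\alpha_1(\beta_1-k)+\beta_2(\alpha_2-k)-k}\,
\frac{P_{\alpha_2}P_{\beta_1}}{P_kP_{\alpha_2-k}P_{\beta_1-k}}\;
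x_1^{\beta_1-k}x_2^{\beta_2+k}\ot x_1^{\alpha_1+k}x_2^{\alpha_2-k}.
$$

Take $b=\sigma_1^p$, with all colors equal to $(1)$. The diagonal entries of
$\rho(b)$ with $A_1+A_2=(2,0)$, $(1,1)$, $(0,2)$ add up to $q^p$,
$q^p+(-q)^{-p}$, $q^p$ respectively. So \eqref{eq.statesum} gives
$$
q^pu_2+(-q)^{-p}(u_1^2-u_2).
$$
This equals $u_1^2$ for $p=0$ and $au_1$ for $p=1$, and it satisfies the skein
relation. It is therefore the HOMFLY polynomial of the $(2,p)$ torus link.

Next take $b=\sigma_1$ with the color $(2)$. For
$A_1+A_2=(4,0),(3,1),\dots,(0,4)$, the diagonal entries add up to
$$
q^4,\qquad q^4-1,\qquad q^4-1+q^{-2},\qquad q^4-1,\qquad q^4.
$$
Now \eqref{eq.statesum} gives
$$
q^4u_4-(u_1u_3-u_4)+q^{-2}(u_2^2-u_1u_3)=a^2q^2u_2,
$$
which is the value $u_2$ of the unknot colored by $(2)$, times the framing
factor $a^2q^2$.

\end{document}
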